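\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cL}{\mathbf{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hPsi}{\widehat{\Psi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tor}{Tor}

\title{Flops and Equivalences of Derived Categories for Terminal Gorenstein Threefolds: a Proof by Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

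\begin{abstract}
We give a short proof of Chen's theorem that the flop of a terminal Gorenstein threefold is the distinguished component of the moduli space of perverse point sheaves, and that the universal family induces an equivalence of bounded derived categories. Formally locally, the contracted threefold is a double cover of a regular scheme. The flop functor is then the cone of a map from the identity to push-pull through that scheme, and the theorem follows from this triangle.
\end{abstract}

\section{Introduction}

\subsection{The minimal model program}
A surface which is not ruled has exactly one minimal model. A threefold may have several, and any two of them are joined by a chain of flops \cite{Ko89}. One therefore wants to know which structures survive a flop. Since minimal models of threefolds are often singular, the question has to be asked for singular varieties too.

\subsection{Flops and derived categories}
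Bondal and Orlov \cite{BO95} conjectured that the derived category survives. Bridgeland \cite{Br02} proved this for smooth threefolds by exhibiting the flop as a moduli space, and Chen extended his result as follows. The definitions are recalled in Section~\ref{notation} and Appendix~\ref{app:per}.

\begin{Thm}[{\cite[Theorem 1.1]{Ch02}}]\label{main}
Suppose that $f:X\to Y$ is a flopping contraction of a quasi-projective threefold $X$ with terminal Gorenstein singularities. Let $X^+$ be its flop, and let $W$ be the distinguished component of the moduli space $M(X/Y)$ of perverse point sheaves. Then
\begin{enumerate}[(1)]
\item the singularities of $W$ are terminal and Gorenstein,
\item the transform $D^b(W)\to D^b(X)$ whose kernel is the universal perverse point sheaf is an equivalence, and
\item $W\cong X^+$.
\end{enumerate}
\end{Thm}

Chen deforms $X$ to obtain a smooth fourfold, bounds the fibers of its moduli space by means of hyperplane sections, applies the method of \cite{BKR01}, which rests on the intersection theorem, and then descends to $X$. Van den Bergh \cite{VdB04} constructs an equivalence $D^b(X^+)\cong D^b(X)$ from tilting bundles. He classifies the projective perverse sheaves over a complete local base and compares the resulting Cohen--Macaulay modules on the two sides. Bodzenta and Bondal \cite{BB22} use a further vanishing theorem to show that his equivalence is inverse to the functor given by the fiber product.

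The purpose of this paper is to prove all of Theorem~\ref{main} from one short exact sequence of sheaves. Beyond the standard facts listed in Appendix~\ref{app:std}, we need no deformation theory, intersection theorem, tilting theory or duality theory. The smooth case is not assumed.

\subsection{An exact triangle}\label{setup}
Let $g:X^+\to Y$ be the flop. Put $Z=X^+\times_YX$, with projections $p_1:Z\to X^+$ and $p_2:Z\to X$, and define
\[ \Psi=\R p_{2*}\cL p_1^*:D_{qc}(X^+)\longrightarrow D_{qc}(X). \]
This is the Fourier--Mukai type transform with kernel $\mO_Z$.

The complete local ring of $Y$ at a closed point $y$ has the form
\[ R=A[t]/(t^2-a),\qquad A=\mathbf{C}[[x_1,x_2,x_3]],\quad a\in A; \]
see (S.1) and (S.2) in Appendix~\ref{app:std}. Put $\hY=\Spec R$ and $S=\Spec A$. A hat denotes base change along the flat morphism $\hY\to Y$. Let $\sigma$ be the involution $t\mapsto -t$ of $\hY$, and let
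\[ \pi:\hX\longrightarrow\hY\longrightarrow S \]
be the composite. Koll\'ar observed that $\hX^+$ is just $\hX$, mapped to $\hY$ by $\sigma\circ\hat f$ (see Lemma~\ref{kollar}). So $\hPsi$ is an endofunctor of $D_{qc}(\hX)$. Our main observation is the following description of it.

\begin{Prop}[see Proposition~\ref{triangle}]\label{triangle0}
There is a distinguished triangle, functorial in $E\in D_{qc}(\hX)$,
\[ E\longrightarrow \cL\pi^*\R\pi_*E\longrightarrow\hPsi E\longrightarrow E[1]. \]
\end{Prop}

The reason is that $\hZ$ is cut out of $\hX\times_S\hX$ by one function, and the annihilator of that function is the ideal of the diagonal.

\subsection{The equivalence and the proof of Theorem~\ref{main}}
The category $D_{qc}(X^+)$ is built from objects pulled back from $Y$ and objects whose push-forward to $Y$ is zero. The triangle shows that $\Psi$ fixes the former and shifts the latter by one. Since $S$ is regular, it also controls boundedness. This gives the next result.

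\begin{Prop}[see Proposition~\ref{equiv}]\label{equiv0}
The functor $\Psi$ is an equivalence, and it restricts to an equivalence $D^b(X^+)\to D^b(X)$.
\end{Prop}

The moduli space enters only at the end.

\begin{Prop}[see Proposition~\ref{moduli}]\label{moduli0}
The sheaf $\mO_Z$ is a family of perverse point sheaves over $X^+$. Its classifying morphism is an isomorphism from $X^+$ onto $W$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{moduli0} gives (3), and (1) then follows from Lemma~\ref{kollar}. Under this isomorphism the universal family becomes $\mO_Z$, up to a line bundle from $X^+$. So (2) follows from Proposition~\ref{equiv0}.
\end{proof}

\subsection{Comments on earlier work}
Lemma~\ref{kollar} is due to Koll\'ar \cite{Ko89}, and Van den Bergh also passes to completions in order to use it. That the universal family is the structure sheaf of the fiber product was found by Chen; we obtain it again in Proposition~\ref{moduli0}.

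The closest relative of Proposition~\ref{triangle0} known to us is in \cite{BB22}. There $Y$ is embedded as a divisor in a smooth variety, and push-pull through that variety is placed in a triangle with the flop functor and a shift of Van den Bergh's equivalence. We project $\hY$ onto a regular scheme instead, and the remaining term becomes the identity.

Our triangle may be read as saying that $\hPsi$ is a dual spherical twist. For a finite double cover, Addington \cite{Ad16} notes that pull-back is spherical and that the twist is the covering involution, up to a shift and a line bundle. Testing a twist on the image of a functor and on the kernel of its adjoint is also a method of that theory; see \cite{Ad16}, which follows Ploog. We use this idea but no theorem about spherical functors. For smooth flops, Bridgeland \cite[(4.4)--(4.8)]{Br02} deduced from his equivalence how it acts on objects with zero push-forward and on perverse sheaves.

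\subsection{Plan of the paper}
Section~\ref{sec:local} constructs the triangle. Section~\ref{sec:equiv} proves the equivalence, and Section~\ref{sec:moduli} identifies $X^+$ with $W$. The two appendices contain only definitions and quoted results.

\subsection{Notation}\label{notation}
Varieties are defined over $\mathbf{C}$, and all schemes are noetherian and separated. We write $D_{qc}(T)$ for the derived category of complexes on $T$ with quasi-coherent cohomology, and $D^b(T)$ for the subcategory of those with bounded coherent cohomology. A complex is \emph{supported} on a closed set if it is acyclic on the complement.

A \emph{flopping contraction} $f:X\to Y$ is a projective birational morphism of normal quasi-projective varieties which is small (its exceptional set has codimension at least $2$) and for which $K_X$ is numerically $f$-trivial. Fix a Cartier divisor $D$ on $X$ with $-D$ ample over $Y$. The \emph{flop} is the small projective birational morphism $g:X^+\to Y$, with $X^+$ normal, for which the birational transform of $D$ is $\mathbf{Q}$-Cartier and ample over $Y$.

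Throughout, $f$ is as in Theorem~\ref{main}. Its fibers have dimension at most $1$, and it is an isomorphism over the complement $U$ of a finite set $\Sigma\subset Y$.

\section{The flop functor over a complete local base}\label{sec:local}

Fix a closed point $y\in Y$ and use the notation of Section~\ref{setup}. Let $s$ be the closed point of $S$. By (S.1) and flat base change,
\begin{equation}\label{rank2}
\R\pi_*\mO_{\hX}=R=A\oplus At .
\end{equation}
As $Y$ is excellent, $\hY$ and $\hX$ are normal. They are connected, hence integral. The complete local rings of $\hX$ at closed points are those of $X$ at the closed points over $y$, so they are Gorenstein of dimension $3$. The morphism $\pi$ is projective, it is finite and flat of degree $2$ over $S\setminus\{s\}$, and $\dim\pi^{-1}(s)\le1$.

\subsection{Koll\'ar's description of the flop}

\begin{Lem}[Koll\'ar]\label{kollar}
The flop $g:X^+\to Y$ exists and is an isomorphism over $U$. For each $y$ there is an isomorphism $\hX^+\cong\hX$ under which $\hat g=\sigma\circ\hat f$. The singularities of $X^+$ are terminal and Gorenstein.
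\end{Lem}

\begin{proof}
Let $B=f_*D$ and $\mathcal{A}^{\pm}=\bigoplus_{m\ge0}\mO_Y(\pm mB)$. By (S.3), $\mathcal{A}^-$ is finitely generated and $X=\Proj\mathcal{A}^-$. The divisor $\widehat B+\sigma^*\widehat B$ is the pull-back of the push-forward of $\widehat B$ to $S$. It is principal because $A$ is factorial. Hence $\widehat{\mathcal{A}}^+\cong\sigma^*\widehat{\mathcal{A}}^-$.

By faithful flatness, $\mathcal{A}^+$ is therefore finitely generated at each of the finitely many points of $\Sigma$. Over $U$ it is the symmetric algebra of a line bundle. So $X^+=\Proj\mathcal{A}^+$ is the flop by (S.3), and the first two assertions follow.

In particular $X^+$ and $X$ have the same complete local rings, so $X^+$ is Gorenstein. Since $g$ is small, $K_{X^+}=g^*K_Y$. Thus $X^+$ is terminal because $Y$ is.
\end{proof}

From now on we identify $\hX^+$ with $\hX$. This is an identification of $S$-schemes.

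\subsection{The fiber product over $S$}
Let $V=\hX\times_S\hX$, with projections $q_1,q_2$ and diagonal $\Delta$. Regard $t$ as a function on $\hX$ by means of $\hat f$, and put $t_i=q_i^*t$. Since $\hat g^*t=-t$, the scheme $\hZ=\hX^+\times_{\hY}\hX$ is the closed subscheme of $V$ given by
\[ t_1+t_2=0 . \]
The next lemma is a depth count, of the kind familiar from the acyclicity lemma of Peskine and Szpiro.

\begin{Lem}\label{depth}
We have $\Tor^A_i(\mO_{\hX},\mO_{\hX})=0$ for $i>0$, and $\mO_V$ is torsion free over $A$.
\end{Lem}

\begin{proof}
Both statements hold away from the closed fiber $V_s$, because $\pi$ is flat over $S\setminus\{s\}$.

Embed $\hX$ in the regular scheme $\mathbf{P}^n_S$. It is Cohen--Macaulay of codimension $n$, so by the Auslander--Buchsbaum formula $\mO_{\hX}$ has a resolution by vector bundles placed in degrees $-n,\dots,0$. Let $K$ be the pull-back of this resolution to $P=\hX\times_S\mathbf{P}^n_S$. Then $H^{-i}(K)=\Tor_i^A(\mO_{\hX},\mO_{\hX})$, and in particular $H^0(K)=\mO_V$.

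The scheme $P$ is Cohen--Macaulay, of dimension $n+3$ at every closed point, and $\dim V_s\le2$. So $V_s$ has codimension at least $n+1$ in $P$. By (S.5), applied to each term of $K$, the complex $\R\Gamma_{V_s}K$ has no cohomology in degrees $\le0$.

The truncation $\tau_{<0}K$ is supported on $V_s$, so there is a triangle
\[ \tau_{<0}K\longrightarrow\R\Gamma_{V_s}K\longrightarrow\R\Gamma_{V_s}\mO_V\longrightarrow(\tau_{<0}K)[1]. \]
Its cohomology sequence shows first that $\tau_{<0}K=0$, and then that $\mO_V$ has no nonzero local section supported on $V_s$. Any $A$-torsion section is supported on $V_s$, so it is zero.
\end{proof}

\begin{Lem}\label{sequence}
There is an exact sequence of sheaves on $V$
\[ 0\longrightarrow\mO_\Delta\xrightarrow{\ t_1+t_2\ }\mO_V\longrightarrow\mO_{\hZ}\longrightarrow0 . \]
\end{Lem}

\begin{proof}
Let $\varphi$ be a local section of $\mO_V$. We must show that $(t_1+t_2)\varphi=0$ if and only if $\varphi|_\Delta=0$. Both $\mO_V$ and $\mO_\Delta$ are torsion free over $A$, so both conditions can be tested on the generic fiber of $V\to S$. That fiber consists of two reduced points, $t_1=t_2$ and $t_1=-t_2$, where $t_2\ne0$. Each condition says that $\varphi$ vanishes at the first point.
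\end{proof}

\subsection{The triangle}

\begin{Prop}[precise form of Proposition~\ref{triangle0}]\label{triangle}
\
\begin{enumerate}[(1)]
\item There is a distinguished triangle, functorial in $E\in D_{qc}(\hX)$,
\begin{equation}\label{tri}
E\longrightarrow \cL\pi^*\R\pi_*E\longrightarrow\hPsi E\xrightarrow{\ \partial_E\ } E[1].
\end{equation}
\item The natural maps $\mO_{X^+}\to\R p_{1*}\mO_Z$ and $\mO_X\to\R p_{2*}\mO_Z$ are isomorphisms.
\item If $E=\cL\pi^*N$ with $N\in D_{qc}(S)$, then $\partial_E=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Apply $\R q_{2*}(\cL q_1^*E\Lot-)$ to the sequence of Lemma~\ref{sequence}. By the projection formula the outer terms become $E$ and $\hPsi E$. The middle term becomes $\R q_{2*}\cL q_1^*E$, which is $\cL\pi^*\R\pi_*E$ by Lemma~\ref{depth} and base change (S.4).

(2) Take $E=\mO_{\hX}$. By \eqref{rank2}, the middle term $\R q_{2*}\mO_V$ is the free $\mO_{\hX}$-module with basis $1,t_1$, and the first arrow sends $1$ to $t\cdot1+t_1$. This arrow is a split injection, with complement spanned by $1$. Hence $\mO_X\to\R p_{2*}\mO_Z$ becomes an isomorphism over $\hY$. Exchanging the factors of $V$ gives the same statement for $p_1$. As $y$ was arbitrary, (2) follows.

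(3) Here $\cL q_1^*E\cong\cL q_2^*E$. By the projection formula, the first arrow of \eqref{tri} is the split injection just described, tensored with $E$. So it is split, and $\partial_E=0$.
\end{proof}

\begin{Cor}\label{localnull}
Let $C\in D_{qc}(\hX)$ satisfy $\R\pi_*C=0$. Then $\partial_C:\hPsi C\to C[1]$ is an isomorphism, and for every $F\in D_{qc}(\hX)$ the map
\[ \hPsi:\Hom(C,F)\longrightarrow\Hom(\hPsi C,\hPsi F) \]
is bijective.
\end{Cor}

\begin{proof}
The first claim is immediate from \eqref{tri}. For $\varphi:C\to F$, functoriality gives
\begin{equation}\label{nat}
\partial_F\circ\hPsi\varphi=\varphi[1]\circ\partial_C .
\end{equation}
If $F=\cL\pi^*N$, the left side is zero, so $\varphi=0$. Thus $\Hom(C,\cL\pi^*N)=0$ for all $N$, and the same holds for $\hPsi C\cong C[1]$ in place of $C$.

Now let $F$ be arbitrary, and apply $\Hom(\hPsi C,-)$ to the triangle \eqref{tri} for $F$. By the vanishing just proved, composition with $\partial_F$ is a bijection $\Hom(\hPsi C,\hPsi F)\to\Hom(\hPsi C,F[1])$. The right side of \eqref{nat} defines a bijection from $\Hom(C,F)$ to the same group. Hence $\varphi\mapsto\hPsi\varphi$ is bijective.
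\end{proof}

\section{Equivalence of derived categories}\label{sec:equiv}

We return to the varieties $X^+$ and $X$. By Proposition~\ref{triangle}(2) and the projection formula, $\cL p_1^*$ and $\cL p_2^*$ are fully faithful. Since $g\circ p_1=f\circ p_2$, it follows that
\begin{equation}\label{commute}
\Psi\circ\cL g^*\cong\cL f^*,\qquad \R f_*\circ\Psi\cong\R g_* .
\end{equation}
In particular $\Psi\mO_{X^+}\cong\mO_X$, and $\R g_*\mO_{X^+}=\R f_*\mO_X=\mO_Y$. By flat base change, $\Psi$ commutes with restriction to open subsets of $Y$ and with pull-back to each $\hY$. Over $U$ it is the identity.

\subsection{Null objects}
Call an object of $D_{qc}(X)$ or $D_{qc}(X^+)$ \emph{null} if its derived push-forward to $Y$ is zero. By the projection formula, each $E\in D_{qc}(X^+)$ lies in a triangle
\begin{equation}\label{decomp}
\cL g^*\R g_*E\longrightarrow E\longrightarrow C\longrightarrow\cL g^*\R g_*E[1]
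\end{equation}
with $C$ null, and likewise on $X$. A null object vanishes over $U$. It is therefore a finite direct sum of null objects, each supported on a single fiber. The following well-known lemma (compare \cite[2.6.3]{TT90}) lets us study these after completion.

\begin{Lem}\label{complete}
Let $T$ be $X$ or $X^+$, and let $T_y$ be its fiber over a closed point $y\in Y$.
\begin{enumerate}[(1)]
\item The functor $C\mapsto\widehat C$ is an equivalence between the objects of $D_{qc}(T)$ and those of $D_{qc}(\widehat T)$ supported on $T_y$. It and its inverse send sheaves to sheaves.
\item If $C$ is supported on $T_y$, then $\Hom(C,F)\to\Hom(\widehat C,\widehat F)$ is bijective for all $F\in D_{qc}(T)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The morphism $u:\widehat T\to T$ is flat and affine, so $u^*$ and $u_*$ are exact on quasi-coherent sheaves. Moreover $u$ is an isomorphism on each infinitesimal neighborhood of $T_y$. A quasi-coherent sheaf supported on $T_y$ is a union of subsheaves living on these neighborhoods. So the unit and counit of $(u^*,u_*)$ are isomorphisms on such sheaves, and hence on complexes supported on $T_y$. This proves (1).

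By (S.5), neither group in (2) changes if $F$ is replaced by $\R\Gamma_{T_y}F$. So (2) follows from (1).
\end{proof}

\begin{Lem}\label{null}
If $C\in D_{qc}(X)$ is null, then $C[1]\cong\Psi C^+$ for some $C^+\in D_{qc}(X^+)$. If $C$ is a sheaf, then $C^+$ can be taken to be a sheaf.
\end{Lem}

\begin{proof}
We may assume that $C$ is supported on one fiber $f^{-1}(y)$. Since $\hX^+=\hX$, Lemma~\ref{complete}(1) provides an object $C^+$ supported on $g^{-1}(y)$ whose pull-back is $\widehat C$. It is a sheaf if $C$ is. The object $\Psi C^+$ is supported on $f^{-1}(y)$, and its pull-back is $\hPsi\widehat C\cong\widehat C[1]$ by Corollary~\ref{localnull}. Now apply Lemma~\ref{complete}(1) again.
\end{proof}

\subsection{Conclusion of the proof}

\begin{Prop}[= Proposition~\ref{equiv0}]\label{equiv}
The functor $\Psi:D_{qc}(X^+)\to D_{qc}(X)$ is an equivalence, and it restricts to an equivalence $D^b(X^+)\to D^b(X)$.
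\end{Prop}

\begin{proof}
\textbf{Step 1.} \emph{$\Psi$ is fully faithful.} We must show that
\[ \Psi:\Hom(E,F)\longrightarrow\Hom(\Psi E,\Psi F) \]
is bijective for all $E$ and $F$. By \eqref{decomp} and the five lemma, we may assume that $E$ is null or that $E=\cL g^*N$.

If $E$ is null, we may assume that it is supported over one point $y$. Then so is $\Psi E$. Lemma~\ref{complete}(2) identifies our map with the bijection of Corollary~\ref{localnull}.

If $E=\cL g^*N$, then $G=\cL p_1^*E\cong\cL p_2^*\cL f^*N$ is in the essential image of the fully faithful functor $\cL p_2^*$. So the counit $\cL p_2^*\R p_{2*}G\to G$ is an isomorphism, which means that $\R p_{2*}$ is bijective on morphisms with source $G$. Since $\cL p_1^*$ is fully faithful, our map is a composite of two bijections.

\medskip\noindent
\textbf{Step 2.} \emph{$\Psi$ is essentially surjective.} By Step 1 its essential image is a triangulated subcategory. It contains every $\cL f^*N$ by \eqref{commute}, and every null object by Lemma~\ref{null}. By the triangle \eqref{decomp} on $X$, it contains everything.

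\medskip\noindent
\textbf{Step 3.} \emph{$E\in D^b(X^+)$ if and only if $\Psi E\in D^b(X)$.} Boundedness and coherence can be tested on the faithfully flat cover of $Y$ formed by $U$ and the finitely many $\hY$ with $y\in\Sigma$. Over $U$ there is nothing to prove.

Over $\hY$, put $N=\R\pi_*\widehat E$. By \eqref{commute} we also have $N\cong\R\pi_*\hPsi\widehat E$. Suppose that one of $\widehat E$ and $\hPsi\widehat E$ lies in $D^b(\hX)$. Then $N\in D^b(S)$ because $\pi$ is proper, and $N$ is perfect because $S$ is regular. So $\cL\pi^*N\in D^b(\hX)$. Two terms of \eqref{tri} now lie in $D^b(\hX)$, and hence so does the third.
\end{proof}

\section{The flop as a moduli space}\label{sec:moduli}

\subsection{Transforms of points}

\begin{Lem}\label{perverse}
If $F$ is a coherent sheaf on $X^+$ with $\R^1g_*F=0$, then $\Psi F\in\Per(X/Y)$.
\end{Lem}

\begin{proof}
Put $E=\Psi F\in D^b(X)$. We check the conditions (PS.1)--(PS.3) of Appendix~\ref{app:per}. The fibers of $f$ and $g$ have dimension at most $1$. So $\R f_*E\cong\R g_*F$ is a sheaf, and there are exact sequences
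\[ 0\longrightarrow\R^1f_*H^{j-1}(E)\longrightarrow H^j(\R f_*E)\longrightarrow f_*H^j(E)\longrightarrow0 . \]
These give (PS.2), and they show that $H^j(E)$ is null for $j\ne-1,0$.

Let $C$ be a null sheaf on $X$, and let $C^+$ be the sheaf given by Lemma~\ref{null}. Since $\Psi$ is fully faithful and sheaves have no negative Ext groups,
\begin{align*}
\Hom(E,C[i])&\cong\Hom(F,C^+[i-1])=0\quad\text{for } i\le0,\\
\Hom(C[i],E)&\cong\Hom(C^+[i-1],F)=0\quad\text{for } i\ge2.
\end{align*}
If the highest nonzero cohomology sheaf of $E$ were in degree $j>0$, the map $E\to H^j(E)[-j]$ would contradict the first line. If the lowest were in degree $j<-1$, the map $H^j(E)[-j]\to E$ would contradict the second. This proves (PS.1). Finally $\Hom(H^0(E),C)=\Hom(E,C)=0$, which is (PS.3).
\end{proof}

\begin{Lem}\label{point}
For every closed point $w\in X^+$, the object $\Psi\mO_w$ is a perverse point sheaf.
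\end{Lem}

\begin{proof}
Let $\mI_w$ be the ideal of $w$. We have $\R^1g_*\mI_w=0$, because $\R g_*\mO_{X^+}=\mO_Y$ surjects onto $g_*\mO_w$. By Lemma~\ref{perverse}, the triangle
\[ \Psi\mI_w\longrightarrow\mO_X\longrightarrow\Psi\mO_w\longrightarrow\Psi\mI_w[1] \]
is a short exact sequence in $\Per(X/Y)$. So $\Psi\mO_w$ is a quotient of $\mO_X$.

It remains to compute the numerical class. Let $L$ be a vector bundle of rank $r$ on $X$. As $\Psi\mO_w$ is supported over $y=g(w)$, we may compute $\chi(L,\Psi\mO_w)$ on $\hX$. There $\R\pi_*\mO_w=\mO_s$, and \eqref{tri} and the projection formula give
\[ \chi(L,\Psi\mO_w)=\chi(\widehat L,\cL\pi^*\mO_s)-r
 =\chi\big(\R\pi_*\widehat L^{\vee}\Lot\mO_s\big)-r . \]
The complex $\R\pi_*\widehat L^\vee$ is perfect, so the Euler characteristic of its derived fiber at $s$ equals its generic rank, which is $2r$. Hence $\chi(L,\Psi\mO_w)=r$, as for the structure sheaf of a point.
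\end{proof}

\subsection{The classifying morphism}

\begin{Prop}[= Proposition~\ref{moduli0}]\label{moduli}
The sheaf $\mO_Z$ on $X^+\times X$ is a family of perverse point sheaves over $X^+$. Its classifying morphism $h:X^+\to M(X/Y)$ is an isomorphism onto $W$.
\end{Prop}

\begin{proof}
Let $\xi\subset X^+$ be a finite subscheme. By the projection formula, $\Psi\mO_\xi$ is the push-forward to $X$ of the derived restriction of $\mO_Z$ to $\xi\times X$. In particular the derived fiber of $\mO_Z$ at a closed point $w$ is $\Psi\mO_w$. So the first assertion follows from Lemma~\ref{point}.

Since $\R f_*\Psi\mO_w\cong\mO_{g(w)}$ and $X^+$ is reduced, $h$ is a morphism over $Y$. It is proper, because $g$ is proper and $M(X/Y)$ is separated over $Y$.

Suppose that $h$ is not a closed immersion. Then some closed fiber of $h$ contains a subscheme $\xi$ of length $2$. Let $w$ be a point of $\xi$. The family is constant over $\xi$, so
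\[ \Psi\mO_\xi\cong\Psi\mO_w\oplus\Psi\mO_w . \]
By Proposition~\ref{equiv} this forces $\mO_\xi\cong\mO_w\oplus\mO_w$. That is impossible, since the stalk of $\mO_\xi$ at $w$ is generated by one element.

Thus $h$ identifies $X^+$ with an integral closed subscheme of $M(X/Y)$. Over $U$ the family is that of the structure sheaves of points, so $h$ restricts to the standard open embedding of $U$. Since $U$ is dense in $X^+$, the image of $h$ is the closure of $U$, which is $W$.
\end{proof}

\appendix

\section{Perverse coherent sheaves}\label{app:per}
The following definitions are from \cite[Section 3]{Br02}. The abelian category $\Per(X/Y)$ is the heart of a $t$-structure, so its short exact sequences are the distinguished triangles with all three terms in it. By \cite[Lemma 3.2]{Br02}, it consists of the objects $E\in D^b(X)$ such that
\begin{enumerate}[({PS.}1)]
\item $H^j(E)=0$ for $j\neq-1,0$;
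\item $f_*H^{-1}(E)=0$ and $\R^1f_*H^0(E)=0$;
\item $\Hom(H^0(E),C)=0$ whenever $C$ is a coherent sheaf with $\R f_*C=0$.
\end{enumerate}

A \emph{perverse point sheaf} is a quotient $E$ of $\mO_X$ in $\Per(X/Y)$ which is numerically equivalent to the structure sheaf of a point. The last condition means that, for every vector bundle $L$ on $X$,
\[ \chi(L,E):=\sum_i(-1)^i\dim\Hom(L,E[i])=\operatorname{rank}L . \]
A \emph{family} of perverse point sheaves over a scheme $T$ of finite type is a complex on $T\times X$ with coherent cohomology whose derived fibers at the closed points of $T$ are perverse point sheaves. Two families are identified if they differ by a line bundle from $T$.

The scheme $M(X/Y)$ represents the functor of such families. It is projective over $Y$, and the point $[E]$ lies over $y$ when $\R f_*E\cong\mO_y$. Over $U$ it is isomorphic to $U$, by $x\mapsto[\mO_x]$. The \emph{distinguished component} $W$ is the closure of this open subset, with its reduced structure; equivalently, it is the scheme-theoretic closure.

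The existence of $M(X/Y)$ is \cite[Theorem 3.8]{Br02}; see \cite[Appendix A]{Ch02} for the quasi-projective setting. It is presupposed by the statement of Theorem~\ref{main}, and we refer to $M(X/Y)$ only in Proposition~\ref{moduli}.

\section{Standard results used in the proof}\label{app:std}
\begin{enumerate}[({S.}1)]
\item For $f$ as in Theorem~\ref{main}, the variety $Y$ is terminal and Gorenstein, and $\R f_*\mO_X=\mO_Y$. Indeed, by the relative base point free theorem \cite[Theorem 3.24]{KM98}, $mK_X$ is pulled back from $Y$ for all large $m$. So $K_Y$ is Cartier and $K_X=f^*K_Y$. As $f$ is small, $Y$ is terminal. Terminal singularities are rational, and in particular Cohen--Macaulay \cite[Theorem 5.22]{KM98}.

\item (Reid; see \cite[Corollary 5.38]{KM98}.) A terminal Gorenstein threefold point is smooth or compound Du Val, so it is a hypersurface point of multiplicity at most $2$. By Weierstrass preparation and completing the square, its complete local ring is $A[t]/(t^2-a)$ with $A=\mathbf{C}[[x_1,x_2,x_3]]$. At a smooth point one takes $a=x_1$.

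\item (\cite[Lemma 6.2]{KM98}.) Let $B$ be a Weil divisor on a normal variety $Y$. The algebra $\bigoplus_{m\ge0}\mO_Y(mB)$ is finitely generated if and only if there is a small projective birational morphism $Y'\to Y$, with $Y'$ normal, for which the birational transform of $B$ is $\mathbf{Q}$-Cartier and relatively ample. In that case $Y'$ is the $\Proj$ of this algebra.

\item (\cite[3.9.4 and 3.10.3]{Li09}.) For a morphism $\alpha:T\to T_0$ and objects of $D_{qc}$, the projection formula $\R\alpha_*(E\Lot\cL\alpha^*N)\cong\R\alpha_*E\Lot N$ holds. Let $\beta:T'\to T_0$ be Tor-independent of $\alpha$, for instance flat, and let $\alpha',\beta'$ be the base changes of $\alpha,\beta$ to $T\times_{T_0}T'$. Then the natural map $\cL\beta^*\R\alpha_*\to\R\alpha'_*\cL\beta'^*$ is an isomorphism on $D_{qc}(T)$.

\item (Local cohomology; see \cite{Ha67} and \cite{AJL97}.) Let $Q$ be a closed subset of $T$. The functor $\R\Gamma_Q$ of sheaves of sections supported on $Q$ is right adjoint to the inclusion in $D_{qc}(T)$ of the objects supported on $Q$. It commutes with flat pull-back. If $T$ is Cohen--Macaulay and $L$ is a vector bundle, then $H^i(\R\Gamma_QL)=0$ for $i<\operatorname{codim}Q$.
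\end{enumerate}

\end{document}
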